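\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large The menu complexity of the FedEx problem, without ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the FedEx problem, a seller faces one buyer with a private value and one of $n$ private deadlines. Saxena, Schvartzman and Weinberg~\cite{SSW18} bounded the number of options that a revenue-maximizing seller must offer. We give short, self-contained proofs of their bounds:
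\begin{itemize}[leftmargin=*]
\item \textbf{The upper bound:} Menu complexity $O\big(\min\{n^2/\eps,\ n^{3/2}\sqrt{\ln(v_{\max})/\eps}\}\big)$ suffices for a $1-\eps$ fraction of the optimal revenue, where the second term applies to integer values up to $v_{\max}$. We shrink each day's menu separately using Carath\'eodory's theorem. We then restore truthfulness by shipping for free on day $i$ with probability $\eps i/n$.
\item \textbf{The lower bounds:} A $1-1/(80n^2)$ fraction of the optimal revenue can require $n^2/8$ options, even with $v_{\max}\le 2n$, and the exact optimum can require $2^n-1$. One construction gives both.
\end{itemize}
The proofs use no ironing, no polygon approximation, and no characterization of optimal mechanisms.
\end{abstract}

\section{Introduction}

Once a buyer has more than one private parameter, the revenue-optimal mechanism may offer her a very long list of lotteries. The length of this list is the \emph{menu complexity} of Hart and Nisan~\cite{HN13}, and a basic question is how much of it can be saved by giving up a little revenue. The FedEx problem is one of the few settings with a quantitative answer, due to Saxena, Schvartzman and Weinberg~\cite{SSW18}. Their proofs work closely with the recursive structure of the optimal mechanism. This paper shows that the same answer can be reached quickly, knowing nothing about that structure.

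\subsection{The FedEx problem}

A buyer has value $v$ for a shipment that arrives by day $i\in[n]$, and no value for a later one. The seller knows only the joint distribution of $(v,i)$, which is arbitrary. Fiat, Goldner, Karlin and Koutsoupias~\cite{FGKK16} introduced the problem and found an optimal mechanism with at most $2^n-1$ options. A buyer can always pretend to be in more of a hurry than she is, and this is the only link between the days.

\subsection{Our results}

We reprove the three menu complexity theorems of~\cite{SSW18}, numbered as they are there. The first concerns exact optimality.

\begin{theorem}\label{thm:exact}
For every $n$, there is an instance with $n$ deadlines in which the least menu complexity of an optimal mechanism is $2^n-1$.
\end{theorem}

The other two are the main results of that paper. Call an instance \emph{integral} if its values lie in $\{0,1,\dots,v_{\max}\}$, where $v_{\max}\ge2$.

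\begin{theorem}\label{thm:ub}
For every instance with $n$ deadlines and every $\eps\in(0,1)$, some mechanism of menu complexity
\[
O\left(n\sqrt{\frac{\min\{n/\eps,\ \ln v_{\max}\}}{\eps/n}}\right)
\]
earns at least a $1-\eps$ fraction of the optimal revenue. If the instance is not integral, the minimum is read as $n/\eps$.
\end{theorem}

\begin{theorem}\label{thm:lb}
For every $n$, there is an integral instance with $n$ deadlines and $v_{\max}\le2n$ in which every mechanism earning at least a $1-\frac1{80n^2}$ fraction of the optimal revenue has menu complexity at least $n^2/8$.
\end{theorem}

Apart from better constants in Theorem~\ref{thm:lb}, our contribution lies in the proofs.

\subsection{Our techniques}

The original proof of Theorem~\ref{thm:ub} starts from the recursively ironed revenue curves of~\cite{FGKK16}. It approximates them by polygons, using a refinement of a theorem of Rote~\cite{Rote92}, and then rounds the mechanism one day at a time, re-optimizing all later days after each step. This care is needed because a change to one day's menu can break the incentive constraints of the next.

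We pay for some room in those constraints instead. Consider the mechanism that ships for free with probability $i/n$ to anyone reporting deadline $i$. Running it with probability $\eps$ costs an $\eps$ fraction of the revenue, and it gives a buyer of value $v$ an extra $\eps v/n$ for not understating her deadline. We may therefore alter each day's menu on its own, provided that utilities move by at most $\eps v/(2n)$. What is left is a question about one distribution on the line, which Carath\'eodory's theorem answers.

The original proof of Theorem~\ref{thm:lb} computes the ironed curves of a specific instance, analyzes a class of ``clean'' mechanisms, and reduces to that class through stochastic dominance. We begin with a mechanism that has a large menu, and add up the slacks of some constraints that are tight for it. The sum is linear in the mechanism, so we can choose the distribution to make it a lower bound on the lost revenue. A short induction shows that small slack forces a large menu.

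\subsection{Related work}

\textbf{Menu complexity.} The closest work is~\cite{SSW18}, and we know of no other proofs of Theorems~\ref{thm:ub} and~\ref{thm:lb}. We borrow three ingredients from it: a geometric partition of $[1,v_{\max}]$, prices that split in two on each day, and instances obtained by perturbing a constant revenue curve. The last two are used there for Theorem~\ref{thm:exact}. Proving a menu lower bound by measuring the violation of complementary slackness is an idea of Gonczarowski~\cite{Gon18}, who applied it to an additive buyer.

\textbf{One-and-a-half dimensional mechanism design.} Our description of mechanisms by random prices is the classical one~\cite{Mye81,RZ83}, and is used for the FedEx problem in~\cite{FGKK16,SSW18}. Devanur et al.~\cite{DGSSW20} prove lower bounds for exactly optimal mechanisms with single-minded buyers by choosing a dual solution first and a distribution afterwards. Our construction proceeds in the same order.

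\textbf{Repairing incentives and matching moments.} Nissim, Smorodinsky and Tennenholtz~\cite{NST12} mix an almost truthful mechanism with a strictly truthful one to make it exactly truthful. Our free shipments are an instance of this idea. Replacing a distribution by a few atoms with the same moments is a standard step in numerical integration~\cite{Ric57,BT06}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:ub} proves Theorem~\ref{thm:ub}, and Section~\ref{sec:lb}, which is independent of it, proves Theorems~\ref{thm:exact} and~\ref{thm:lb}. The four lemmas stated along the way are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{FGKK16,SSW18}. The set of values is $V=\{0,\dots,v_{\max}\}$ for an integral instance and $V=[0,\infty)$ otherwise. A buyer reporting $(v,i)\in V\times[n]$ is served on day $i$ with probability $\pi_i(v)$ and pays $t_i(v)\ge0$.\footnote{Negative payments never help. If the infimum of the payments is $-c<0$, every type has utility at least $c$, so all payments can be raised by $c$.} Overstating the deadline is useless, so truthfulness and individual rationality amount to
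\begin{equation}\label{eq:ic}
v\pi_i(v)-t_i(v)\ \ge\ \max\{0,\ v\pi_j(w)-t_j(w)\}\qquad\text{for all } v,w\in V \text{ and } j\le i.
\end{equation}
All mechanisms are required to satisfy~\eqref{eq:ic}. The supremum of their expected revenues is $\OPT$, which we assume is finite. The \emph{$i$-deadline menu complexity} $m_i$ is the number of distinct nonzero values of $\pi_i$, and the \emph{menu complexity} is $\sum_i m_i$.

\subsection{Mechanisms as random prices}

A \emph{random price} is a random variable $P$ in $[0,\infty]$, where $\infty$ means that nothing is offered. Let $\size(P)$ be the number of finite points in its support. A buyer of value $v$ who faces $P$ has expected utility
\[
u_P(v)=\E\,(v-P)^+ .
\]
The \emph{revenue curve} of day $i$ is $R_i(p)=p\cdot\Pr[\text{value}\ge p,\ \text{deadline}=i]$, with $R_i(\infty)=0$. Posting $p$ on every day shows that $R_i(p)\le\OPT$.

\begin{definition}[Feasible sequences]
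A sequence $P_1,\dots,P_n$ of random prices is \emph{feasible} if $u_{P_1}(v)\le\dots\le u_{P_n}(v)$ for all $v\in V$. Its \emph{revenue} is $\sum_i\E R_i(P_i)$.
\end{definition}

The following standard correspondence lets us work only with feasible sequences.

\begin{lemma}\label{lem:prices}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every feasible sequence yields a mechanism with the same revenue and $m_i\le\size(P_i)$ for all $i$.
\item Every mechanism yields a feasible sequence with at least its revenue and $\size(P_i)\le m_i$ for all $i$.
\end{enumerate}
\end{lemma}

We also use Carath\'eodory's theorem in the plane, in the form below. Appendix~\ref{app:prelim} justifies both statements.

\begin{fact}[\cite{Ric57,BT06}]\label{fact:cara}
Let $X$ be a random variable with values in an interval $I$, and let $h:I\to\mathbb R^2$ be bounded and measurable. Then $\E h(X)=\E h(X')$ for some $X'$ supported on at most three points of $I$.
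\end{fact}

\section{Small Menus Suffice for Near-Optimal Revenue}\label{sec:ub}

We first treat a single day. Cut the price axis into $O(k)$ intervals, each of probability at most $1/k$, and within each one move the mass to three prices with the same mean and the same revenue. A buyer of value $v$ ignores the intervals above $v$, and cares only about the means of those below $v$. So she notices the change in just one interval, which has little mass and can also be made short. This gives the following lemma, proved in Appendix~\ref{app:ub}.

\begin{lemma}[One day]\label{lem:oneday}
Let $P$ be a random price, let $R:[0,\infty]\to\mathbb R$ be bounded and measurable, let $k\ge1$ be an integer, and let $H\ge1$. There is a random price $Q$ with $\size(Q)\le8k+4$ and $\E R(Q)=\E R(P)$ such that
\[
|u_Q(v)-u_P(v)|\le\frac vk\ \text{ for } v\ge0,
\qquad
|u_Q(v)-u_P(v)|\le\frac{v\ln H}{k^2}\ \text{ for } v\in[1,H].
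\]
\end{lemma}

Free shipments now absorb these errors on all days at once.

\begin{theorem}\label{thm:shrink}
Let $\eps\in(0,1)$ and $k=\lceil2n/\eps\rceil$. For every mechanism, there is another that earns at least a $1-\eps$ fraction of its revenue and has $m_i\le8k+5$ for all $i$. For integral instances, the same holds with $k=\big\lceil\sqrt{2n\ln(v_{\max})/\eps}\,\big\rceil$.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_n$ be the feasible sequence given by Lemma~\ref{lem:prices}(b). Apply Lemma~\ref{lem:oneday} to each pair $(P_i,R_i)$, with $H=v_{\max}$ if the instance is integral and $H=1$ otherwise. For either choice of $k$, the resulting $Q_i$ satisfies $|u_{Q_i}(v)-u_{P_i}(v)|\le\eps v/(2n)$ for all $v\in V$. Let
\[
P_i'=\begin{cases}
Q_i&\text{with probability }1-\eps,\\
0&\text{with probability }\eps i/n,\\
\infty&\text{otherwise.}
\end{cases}
\]
For $i<n$ and $v\in V$ we have $u_{P_{i+1}}(v)\ge u_{P_i}(v)$, and therefore
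\[
u_{P'_{i+1}}(v)-u_{P'_i}(v)
=(1-\eps)\big(u_{Q_{i+1}}(v)-u_{Q_i}(v)\big)+\frac{\eps v}{n}
\ \ge\ -(1-\eps)\frac{\eps v}{n}+\frac{\eps v}{n}\ \ge\ 0 .
\]
So $P'_1,\dots,P'_n$ is feasible. Its revenue is $(1-\eps)\sum_i\E R_i(P_i)$, and $\size(P_i')\le8k+5$. Lemma~\ref{lem:prices}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Apply Theorem~\ref{thm:shrink}, with $\eps/2$ in place of $\eps$ and the smaller available $k$, to any mechanism with revenue at least $(1-\eps/2)\OPT$. The result earns at least $(1-\eps)\OPT$. Its menu complexity is $O\big(n\min\{n/\eps,\sqrt{n\ln(v_{\max})/\eps}\}\big)$, which is the stated bound.
\end{proof}

\section{Near-Optimal Revenue Can Require Large Menus}\label{sec:lb}

The plan has three steps. We pick a target sequence with many prices, define a linear measure of deviation from it, and build an instance that charges the seller for this deviation.

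Fix integers $1\le d\le n$, and put $H=2^d$ and $V=\{0,\dots,H\}$. For $i\le d$, let $S_i$ be the set of odd multiples of $2^{d-i}$ in $(0,H)$:
\[
S_1=\{H/2\},\qquad S_2=\{H/4,\,3H/4\},\qquad\dots,\qquad S_d=\{1,3,\dots,H-1\}.
\]
For $d<i\le n$, let $S_i=S_d$. The target price $P_i^*$ is uniform on $S_i$. By convention every sequence, including the target, has price $\infty$ on day $0$.

For $2\le i\le d$, we can generate $P_i^*$ by adding an independent, unbiased step $\pm2^{d-i}$ to $P^*_{i-1}$. So the target is feasible, by Jensen's inequality. The two outcomes of a step are consecutive points of $S_i$, and $p\mapsto(x-p)^+$ is affine between them when $x\in S_i$. Hence
\begin{equation}\label{eq:tight}
u_{P_i^*}(x)=u_{P^*_{i-1}}(x)\qquad\text{for all }x\in S_i .
\end{equation}
This also holds for $i=1$, where both sides vanish, and for $i>d$, where nothing moves.

\begin{definition}[Slack]
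Let $\rho_i(p)=\min\{1,\dist(p,S_i)\}$, with $\rho_i(\infty)=1$. The \emph{slack} of a feasible sequence is $D=\sigma_1+\dots+\sigma_n$, where
\[
\sigma_i=\E\rho_i(P_i)+\sum_{x\in S_i}\big(u_{P_i}(x)-u_{P_{i-1}}(x)\big).
\]
\end{definition}

Every term here is nonnegative, and every term vanishes for the target. The next two lemmas, proved in Appendix~\ref{app:lb}, say that slack costs revenue and that small menus have slack.

\begin{lemma}\label{lem:instance}
There is an instance with support $[H]\times[n]$ in which the target has revenue $\OPT$, and every feasible sequence with slack $D$ has revenue at most $\big(1-\frac{D}{2H(n+2H)}\big)\OPT$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Every feasible sequence with slack $D$ has $\size(P_i)\ge(1-2D)|S_i|$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:lb}]
In the instance of Lemma~\ref{lem:instance}, take a mechanism with revenue at least $(1-\eps)\OPT$. The sequence given by Lemma~\ref{lem:prices}(b) has slack at most $2\eps H(n+2H)$, so Lemma~\ref{lem:stable} gives
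\begin{equation}\label{eq:final}
m_i\ \ge\ \big(1-4\eps H(n+2H)\big)\,|S_i|\qquad\text{for all }i.
\end{equation}

For Theorem~\ref{thm:exact}, take $d=n$ and $\eps=0$. Every optimal mechanism has $m_i\ge2^{i-1}$ for all $i$, and the mechanism obtained from the target attains these bounds.

For Theorem~\ref{thm:lb}, take $d=\lfloor\log_2n\rfloor+1$ and $\eps=1/(80n^2)$. Then $n<H\le2n$, so $4\eps H(n+2H)\le1/2$. By~\eqref{eq:final}, each day $i\ge d$ has $m_i\ge H/4>n/4$. There are $n-\lfloor\log_2n\rfloor\ge n/2$ such days.
\end{proof}

\section{Conclusions and Future Work}

The menu complexity bounds for the FedEx problem rest on very little: each day is a random price, and later days must offer more utility. The upper bound does not even need the days to be totally ordered. Suppose that the buyer has one of $n$ partially ordered interests, as in~\cite{DGSSW20}. Number them so that a buyer can gain only by imitating an interest with a smaller number. The proof of Theorem~\ref{thm:shrink}, applied to each comparable pair, then gives the same bound. In contrast, exactly optimal menus can be arbitrarily large with just three interests~\cite{DGSSW20}.

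We have not narrowed the asymptotic gap between Theorems~\ref{thm:ub} and~\ref{thm:lb}. Our upper bound splits the free shipments evenly among the $n$ days, and it would be interesting to know whether the resulting dependence on $n$ is necessary.

\appendix

\section{Additional preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
(a) Put $\pi_i(v)=\Pr[P_i\le v]$ and $t_i(v)=\E[P_i;\,P_i\le v]$. A buyer of type $(v,i)$ who tells the truth gets $u_{P_i}(v)\ge0$. If she reports $(w,j)$ with $j\le i$, she gets $\E[v-P_j;\,P_j\le w]\le u_{P_j}(v)\le u_{P_i}(v)$. So~\eqref{eq:ic} holds. The revenue is $\sum_i\E R_i(P_i)$ by Fubini's theorem, and $\pi_i$ takes at most $\size(P_i)$ nonzero values.

(b) For real $v\ge0$, let $U_i(v)=\sup_{w\in V}\,(v\pi_i(w)-t_i(w))^+$. This function is convex, nondecreasing and $1$-Lipschitz, and $U_i(0)=0$. Its right derivative is therefore the distribution function of a random price $P_i$, and integrating gives $U_i=u_{P_i}$. For $v\in V$, \eqref{eq:ic} shows that $U_i(v)=v\pi_i(v)-t_i(v)$ and that this is nondecreasing in $i$. So the sequence is feasible.

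Moreover, $\pi_i(v)$ is a subgradient of $U_i$ at $v$, so $\pi_i(v)\le\Pr[P_i\le v]$. Thus
\[
t_i(v)=v\pi_i(v)-u_{P_i}(v)\le\E[P_i;\,P_i\le v],
\]
and the revenue has not decreased. Finally, if $m_i$ is finite, then $U_i$ is the maximum of $0$ and $m_i$ affine functions. The distribution function of $P_i$ then takes at most $m_i$ nonzero values on $[0,\infty)$, so $\size(P_i)\le m_i$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:cara}]
If a bounded random vector lies almost surely in a convex set $K\subseteq\mathbb R^r$, so does its mean. Otherwise some hyperplane through the mean has $K$ on one closed side, the vector lies almost surely in that hyperplane, and induction on $r$ gives a contradiction. So $\E h(X)$ lies in the convex hull of $h(I)$. By Carath\'eodory's theorem, it is a convex combination of at most three points of $h(I)$.
\end{proof}

\section{Omitted proof of Section~\ref{sec:ub}}\label{app:ub}

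\begin{proof}[Proof of Lemma~\ref{lem:oneday}]
For $0\le j<k$, let $q_j=\inf\{p\ge0:\Pr[P\le p]\ge j/k\}$, and let $q_k=\infty$. Then $q_0=0$ and $\Pr[q_j<P<q_{j+1}]\le1/k$. Cut $[0,\infty)$ at the finite $q_j$ and at the points $H^{j/k}$ for $0\le j\le k$. There are at most $2k+1$ cut points. They leave at most $2k+1$ open intervals, which we call \emph{gaps}, each of probability at most $1/k$.

To define $Q$, leave in place all mass at the cut points and at $\infty$. In each gap of positive probability, use Fact~\ref{fact:cara} to replace the conditional distribution of $P$ by one on at most three points of that gap. Take $h(p)=(p,R(p))$ in the bounded gaps and $h(p)=(0,R(p))$ in the unbounded one. Then $\size(Q)\le4(2k+1)$ and $\E R(Q)=\E R(P)$.

Fix $v\ge0$. The function $p\mapsto(v-p)^+$ is affine on each gap to the left of $v$ and zero on each gap to the right, so these gaps contribute equally to $u_P(v)$ and $u_Q(v)$. If $v$ is a cut point, there is no error at all. Otherwise $v$ lies in a gap $(a,b)$, on which the function takes values in $[0,v-a]$. Hence
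\[
|u_Q(v)-u_P(v)|\le\frac{v-a}{k}\le\frac vk .
\]
If $v\in[1,H]$, then $(a,b)$ lies between two consecutive points $H^{j/k}$. So $v-a\le v\ln(v/a)\le v\ln(H)/k$, which gives the second bound.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:lb}}\label{app:lb}

\subsection{The instance}

We write the slack as a sum of costs, one for each day, and take each revenue curve to be a large constant minus that day's cost.

\begin{proof}[Proof of Lemma~\ref{lem:instance}]
Put $S_{n+1}=\emptyset$. Collecting the terms of $D$ that involve $P_i$ gives
\[
D=\sum_{i=1}^n\E f_i(P_i),\qquad\text{where}\quad
f_i(p)=\rho_i(p)+\sum_{x\in S_i}(x-p)^+-\sum_{x\in S_{i+1}}(x-p)^+ .
\]
After cancellation, $f_i$ is a signed sum of $w_i=1+|S_i\triangle S_{i+1}|$ functions, each $1$-Lipschitz on $[0,\infty)$ and with values in $[0,H]$. So $r_i=2Hw_i-f_i$ is $w_i$-Lipschitz on $[0,\infty)$, and $r_i\ge Hw_i$ everywhere. It follows that $r_i(p)/p$ is strictly decreasing on $(0,H]$, because for $0<p<p'\le H$,
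\[
r_i(p')\le r_i(p)+w_i(p'-p)<r_i(p)+\frac{r_i(p)}{p}(p'-p)=\frac{p'}{p}\,r_i(p).
\]
With $Z=\sum_ir_i(1)$, we can therefore define a distribution with support $[H]\times[n]$ by
\[
\Pr[\text{value}\ge v,\ \text{deadline}=i]=\frac{r_i(v)}{Zv}\qquad\text{for }v\in[H].
\]

For $0<p\le H$ we have $ZR_i(p)=p\,r_i(\lceil p\rceil)/\lceil p\rceil\le r_i(p)$, with equality at integers. For all other $p\in[0,\infty]$ we have $ZR_i(p)=0\le r_i(p)$. Setting $C=2H\sum_iw_i$, we find that every feasible sequence satisfies
\[
Z\sum_i\E R_i(P_i)\ \le\ \sum_i\E r_i(P_i)\ =\ C-D .
\]
The target attains equality and has $D=0$. So $\OPT=C/Z$ by Lemma~\ref{lem:prices}, and every feasible sequence has revenue at most $(1-D/C)\OPT$. Finally,
\[
\sum_iw_i\le n+\sum_{i<d}\big(|S_i|+|S_{i+1}|\big)+|S_d|\le n+2\sum_{i\le d}2^{i-1}\le n+2H,
\]
so $C\le2H(n+2H)$.
\end{proof}

\subsection{Small slack forces many prices}

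We show that a sequence with small slack stays close to the target, one day at a time.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Call $\phi:[0,\infty]\to[0,1]$ a \emph{test function} if it is $1$-Lipschitz on $[0,\infty)$. We claim that every test function satisfies
\begin{equation}\label{eq:test}
|\E\phi(P_i)-\E\phi(P_i^*)|\le2(\sigma_1+\dots+\sigma_i).
\end{equation}
We use induction on $i$, the case $i=0$ being trivial. Let $\psi$ agree with $\phi$ on $S_i$, be affine between consecutive points of $S_i$, and be constant on $[0,\min S_i]$ and on $[\max S_i,\infty]$. Then $\psi$ is also a test function, and since the two agree on $S_i$, we have $|\phi-\psi|\le2\rho_i$. Moreover,
\[
\psi(p)=\psi(\infty)+\sum_{x\in S_i}c_x(x-p)^+,
\]
where $c_x\in[-2,2]$ is the change of slope at $x$. So $\E\psi(P)=\psi(\infty)+\sum_{x\in S_i}c_xu_P(x)$ for every random price $P$. By the triangle inequality through $\E\psi(P_i)$, and by feasibility,
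\[
|\E\phi(P_i)-\E\psi(P_{i-1})|
\le2\,\E\rho_i(P_i)+2\sum_{x\in S_i}\big(u_{P_i}(x)-u_{P_{i-1}}(x)\big)=2\sigma_i .
\]
The same inequality for the target, whose slack is zero, gives $\E\phi(P_i^*)=\E\psi(P^*_{i-1})$. The induction hypothesis for $\psi$ now yields~\eqref{eq:test}.

Let $A$ be the set of finite points in the support of $P_i$. We may assume that $A$ is finite. Take $\phi(p)=\min\{1,\dist(p,A)\}$ for finite $p$, and $\phi(\infty)=0$, so that $\E\phi(P_i)=0$. The points of $S_i$ are at least $2$ apart, so each point of $A$ is at distance less than $1$ from at most one of them. Hence $\E\phi(P_i^*)\ge1-|A|/|S_i|$, and~\eqref{eq:test} gives $|A|\ge(1-2D)|S_i|$.
\end{proof}

\end{document}
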